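\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}\newcommand{\p}{\partial}
\newcommand{\QM}{\mathrm{QM}}\newcommand{\LL}{\mathfrak L}
\newcommand{\inst}{\mathrm{inst}}\newcommand{\pert}{\mathrm{pert}}
\newcommand{\im}{\operatorname{Im}}\newcommand{\Res}{\operatorname{Res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Contact terms and the modular anomaly equation]{Contact Terms on the Blowup and the Modular Anomaly Equation of $\mathcal N=2^*$ Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectured modular anomaly equation for the Nekrasov partition function of $U(N)$ gauge theory with adjoint matter, for every $N$ and arbitrary parameters of the $\Omega$-background. Each coefficient of the free energy at large Coulomb parameters is shown to be a quasi-modular form of pure weight, and S-duality acts as a formal Fourier transform. We read the blowup formula as an identity for $A$-cycle integrals of currents on an elliptic curve. Passing to regularized integrals produces contact terms, and the master equation that absorbs them is the anomaly equation.
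\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background}

\subsubsection{S-duality and the modular anomaly equation}
The $\mathcal N=2^*$ theory is $\mathcal N=4$ super Yang--Mills theory with a mass $m$ for the adjoint hypermultiplet. For the gauge group $U(N)$, its partition function $Z$ is Nekrasov's sum over $N$-tuples of partitions \cite{Nek}. It depends on $m$, on Coulomb parameters $a=(a_1,\dots,a_N)$, on two equivariant parameters $\ep_1,\ep_2$, and on $q=e^{2\pi i\tau}$. S-duality predicts that $Z$ is covariant under $SL_2(\Z)$, a symmetry that cannot be seen in the sum.

The prediction has a precise form. Expand the suitably normalized $\log Z$ at large $a$. The term of degree $-n$ should be a quasi-modular form of weight $n$, and the dependence on the Eisenstein series $E_2$ should be given by the \emph{modular anomaly equation}
\begin{equation}\label{MAE}
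\frac{\p Z}{\p E_2}=\frac{\ep_1\ep_2}{24}\,\Delta Z,\qquad \Delta=\sum_{i=1}^N\frac{\p^2}{\p a_i^2}.
\end{equation}
Minahan--Nemeschansky--Warner \cite{MNW} obtained the limit $\ep_1,\ep_2\to0$ from the Seiberg--Witten curve. The deformation by $\ep_1,\ep_2$ was studied for $N=2$ in \cite{HKK,KT,BFGLP}. For general $N$, Equation \eqref{MAE} was proposed by Bill\'o et al.\ \cite{Billo14} and tested against low instanton orders in \cite{Billo14,Billo15}.

\subsubsection{Earlier results}
For $N=2$ the partition function is a Virasoro conformal block on the torus \cite{FL,Neg}, and physical arguments for the Fourier transformation law were given in \cite{GMM,Nem}. In five dimensions, an anomaly equation for the expansion in $e^{-a}$ is visible in the dual description by M-strings \cite{Mstr}.

The rigorous quasi-modularity theorems closest to our problem concern rank one, that is, Hilbert schemes of points. Carlsson \cite{Car} treated the plane with $\ep_1+\ep_2=0$, and Qin's conjecture for surfaces with numerically trivial canonical class was proved recently \cite{ACCX}; see also \cite{HM}. Localization expresses the coefficients of $\log Z$ through tautological integrals over Hilbert schemes. For $\ep_1+\ep_2\ne0$, however, such integrals involve odd $q$-zeta values \cite{Ok,Moz}, so quasi-modularity can only come from cancellations. To our knowledge, the conjecture had not been proved for $N\ge3$ and general $\ep_1,\ep_2$.

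\subsubsection{Contact terms and blowup equations}
Following Douglas and Dijkgraaf \cite{Dou,Dij}, Gui--Li--Tang \cite{GLT} compare two ways of integrating a chiral field on an elliptic curve: along the $A$-cycle, and over the whole curve by the regularized integral of Li--Zhou \cite{LZ}. Only the second is modular. The two differ by contact terms proportional to $1/\im\tau$, and a master equation absorbs these terms into the generating function. The form of our last step, Proposition \ref{absorb}, follows this pattern.

Our proof rests on the blowup formula of Kuhn--Leigh--Tanaka \cite{KLT}. Determining a partition function recursively from a blowup formula is the method of Nakajima--Yoshioka \cite{NY1}. The compatibility of blowup equations with modularity and anomaly equations was observed in the physics literature \cite{HSW,Sun}. The new points here are a formulation of the blowup equation over the ring of elliptic functions, and a rigidity theorem that turns this compatibility into a proof.

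\subsection{Main results: mathematical formulation}
Let $Z=e^F$ be the normalized partition function of Definition \ref{defZ}, and write
\[
F=F_0+\sum_{n\ge1}F_n,
\]
where $F_0$ is logarithmic and $F_n$ is a $q$-series whose coefficients have degree $-n$ in $a$. The argument has three steps.
\begin{enumerate}
\item The blowup formula becomes an identity for $A$-cycle correlators of $N$ currents, with an auxiliary point $w$ on the elliptic curve (Proposition \ref{propB}).
\item The coefficients of $1$ and $\wp(w)$ in this identity determine $F_n$ from the preceding terms (Theorem \ref{rigid} and Lemma \ref{triang}).
\item A heat operator in $a$ absorbs the contact terms of the currents (Proposition \ref{absorb}).
\end{enumerate}

The following results hold for every $N\ge2$.

\begin{thm}[Quasi-modularity, Theorem \ref{quasi}]
Each $F_n$, $n\geq1$, is a finite sum of quasi-modular forms of weight $n$ for $SL_2(\Z)$, with coefficients rational in $a,\ep_1,\ep_2,m$. In particular $F_n=0$ for odd $n$.
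\end{thm}

\begin{thm}[Master equation, Theorem \ref{master} and Corollary \ref{Sdual}]
The partition function satisfies \eqref{MAE}. Its completion
\[
\widehat Z=\exp\Big(-\frac{\ep_1\ep_2}{8\pi\im\tau}\,\Delta\Big)Z
\]
is modular: the term of degree $-n$ of $\log\widehat Z$ has weight $n$.
\end{thm}

\begin{thm}[Theorem \ref{poly}]
Each $\ep_1\ep_2F_n$ is polynomial in $\ep_1,\ep_2,m$. Hence the two preceding theorems specialize to the Nekrasov--Shatashvili limit $\ep_2=0$ and to the Seiberg--Witten limit $\ep_1=\ep_2=0$.
\end{thm}

As in the conjecture, these statements concern the expansion at large $a$, to all orders. We do not treat the analogous conjectures for other gauge groups.

\subsection{Organization}
Section \ref{sec2} defines the partition function, proves the rigidity theorem and recalls the blowup formula. Section \ref{sec3} introduces the genus one correlators and derives the master equation; two proofs are deferred to Subsection \ref{secproof}. Appendix \ref{app} proves the blowup formula in the form that we use.

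\section{The partition function and the blowup formula}\label{sec2}

Throughout, $N\ge2$ and
\[
a_{ij}=a_i-a_j,\qquad \ep=\ep_1+\ep_2,\qquad \mu=m(m+\ep),\qquad \nu=\frac{\mu}{\ep_1\ep_2}.
\]
The polynomials in $m$ invariant under $m\mapsto-m-\ep$ are exactly the polynomials in $\mu$.

\subsection{The Nekrasov partition function}
Let $M(d)$ be the moduli space of torsion free sheaves on $\mathbb P^2$ of rank $N$ with $c_2=d$, framed along the line at infinity. The torus $T=(\C^*)^2\times(\C^*)^N$ acts on it, with equivariant parameters $\ep_1,\ep_2,a$. For a smooth $T$-variety $X$ with finitely many fixed points put
\[
I(X)=\sum_j m^{\dim X-j}\int_Xc_j^T(TX)=\sum_{x\in X^T}\ \prod_{v}\Big(1+\frac mv\Big),
\]
where $v$ runs over the weights of $T_xX$. The instanton partition function is $Z^{\inst}=\sum_dq^dI(M(d))$. The tangent weights given in \cite[\S2]{NY1} come in pairs $v,\ \ep-v$, and
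\begin{equation}\label{Zinst}
Z^{\inst}=\sum_{Y_1,\dots,Y_N}q^{\sum|Y_i|}\prod_{i,j}\prod_{s\in Y_i}\Big(1+\frac{\mu}{v_{ij}(s)(\ep-v_{ij}(s))}\Big),
\end{equation}
where the $Y_i$ are partitions and
\[
v_{ij}(s)=a_{ji}-\mathrm{leg}_{Y_j}(s)\,\ep_1+(\mathrm{arm}_{Y_i}(s)+1)\,\ep_2 .
\]
In rank one this series is $Z_1=\prod_{n\ge1}(1-q^n)^{-1-\nu}$ by Carlsson--Okounkov \cite{CO}.

\begin{defn}\label{defZ}
Consider the even power series
\[
S(z)=\frac{\sinh\frac{mz}2\,\sinh\frac{(m+\ep)z}2}{\sinh\frac{\ep_1z}2\,\sinh\frac{\ep_2z}2}=\nu+O(z^2).
\]
The perturbative part, the free energy and the partition function are
\[
F^{\pert}=-\sum_{i<j}S(\p_x)\log x\,\Big|_{x=a_{ij}},\qquad F=F^{\pert}+\log\frac{Z^{\inst}}{Z_1^N},\qquad Z=e^F .
\]
Each coefficient of $q$ is expanded in the variables $a_{ij}^{-1}$. We write $F_n$ for the part of degree $-n$ in $a$, and $F_0=-\nu\sum_{i<j}\log a_{ij}$.
\end{defn}

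Let $R_n$ be the space of elements of $\Q(\ep_1,\ep_2)[\mu][a_{ij}^{-1}]$ that are homogeneous of degree $-n$ in $a$ and of degree $n$ in $(\ep_1,\ep_2,m)$.

\begin{lem}\label{basic}
For $n\ge1$ we have $F_n\in R_n[[q]]$. Its coefficients are symmetric Laurent polynomials in $\ep_1,\ep_2$.
\end{lem}
\begin{proof}
In \eqref{Zinst} the factors with $i\neq j$ are $1+O(a_{ij}^{-2})$, and those with $i=j$ give $Z_1^N$. All factors are homogeneous of total degree zero and polynomial in $\mu$. The series $S$ is invariant under $m\mapsto -m-\ep$. This proves the first claim. The symmetry comes from exchanging the two coordinates of $\C^2$.

Localizing with respect to $(\C^*)^N$ alone writes each coefficient of $Z^{\inst}$ in terms of equivariant integrals over products of Hilbert schemes of $\C^2$. The power sums of the two coordinates map such a scheme properly to a vector space whose weights are nonzero multiples of $\ep_1$ and $\ep_2$. So these integrals have poles only at $\ep_1\ep_2=0$. The same is true of the coefficients of $S$.
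\end{proof}

\subsection{The operations $D_j$ and rigidity}
For a function $\varphi(\ep_1,\ep_2,m)$ set
\[
\varphi^{(1)}=\varphi(\ep_1,\ep_2-\ep_1,m),\qquad \varphi^{(2)}=\varphi(\ep_1-\ep_2,\ep_2,m).
\]

\begin{defn}
We define
\[
D_0\varphi=\varphi^{(1)}+\varphi^{(2)}-\varphi,\qquad D_j\varphi=\ep_1^j\varphi^{(1)}+\ep_2^j\varphi^{(2)}\quad(j\ge1),
\]
and, for $\varphi$ depending also on $a$,
\[
\LL\varphi=\frac12\Delta D_2\varphi-m\sum_{i<j}\frac{1}{a_{ij}}\Big(\frac{\p}{\p a_i}-\frac{\p}{\p a_j}\Big)D_1\varphi .
\]
\end{defn}

Direct computation gives $D_0\nu=0$ and $D_1\nu=m$. Therefore
\begin{equation}\label{F0}
D_0F_0=0,\qquad \LL\varphi=\tfrac12\Delta D_2\varphi+\nabla D_1F_0\cdot\nabla D_1\varphi,
\end{equation}
where $\nabla$ is the gradient in $a$.

\begin{thm}[Rigidity]\label{rigid}
Let $n\ge1$ and $\varphi\in R_n$. If $D_0\varphi=0$ and $\LL\varphi=0$, then $\varphi=0$.
\end{thm}
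\begin{proof}
Suppose $\varphi\ne0$. Having negative degree in $a$, it has a pole of some order $p\ge1$ along a hyperplane $x=a_{ij}=0$. Complete $x$ to a coordinate system by linear functions orthogonal to it, and write $\varphi=\psi x^{-p}+O(x^{1-p})$. In these coordinates $\p_{a_i}-\p_{a_j}=2\p_x$, and $\Delta$ is $2\p_x^2$ plus derivatives along the hyperplane. The coefficients of $x^{-p}$ in $D_0\varphi$ and of $x^{-p-2}$ in $\LL\varphi$ give
\[
D_0\psi=0,\qquad (p+1)D_2\psi+2mD_1\psi=0 .
\]
With $b(y)=(p+1)y+2m$, these equations read
\[
\psi^{(1)}+\psi^{(2)}=\psi,\qquad \ep_1b(\ep_1)\psi^{(1)}+\ep_2b(\ep_2)\psi^{(2)}=0 .
\]
Since $\ep_2b(\ep_2)-\ep_1b(\ep_1)=(\ep_2-\ep_1)b(\ep)$, we obtain
\[
(\ep_2-\ep_1)\,b(\ep)\,\psi^{(1)}=\ep_2\,b(\ep_2)\,\psi,\qquad (\ep_1-\ep_2)\,b(\ep)\,\psi^{(2)}=\ep_1\,b(\ep_1)\,\psi .
\]
In other words, $\chi=\ep_1\ep_2\psi/b(\ep)$ satisfies $\chi^{(1)}=\chi^{(2)}=\chi$. A periodic rational function is constant, so $\chi$ depends on neither $\ep_1$ nor $\ep_2$. By homogeneity,
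\[
\psi=c\,\frac{m^{n+1}\big((p+1)\ep+2m\big)}{\ep_1\ep_2},
\]
where $c$ is a function on the hyperplane. But $\psi$ is invariant under $m\mapsto-m-\ep$, so it is also divisible by $(m+\ep)^{n+1}$. As $n+1\ge2$, this forces $c=0$, a contradiction.
\end{proof}

\subsection{The blowup formula}
Let $\sigma:\widehat{\mathbb P}^2\to\mathbb P^2$ be the blowup at the origin, with exceptional curve $C$. Fix $0\le c<N$. Let $\widehat M_c(d)$ be the moduli space of framed torsion free sheaves on $\widehat{\mathbb P}^2$ of rank $N$, with $c_1=c[C]$ and $c_2-\frac{N-1}{2N}c_1^2=d+\frac{c(N-c)}{2N}$.

By \cite[\S3]{NY1} and \cite[\S3]{NY2}, its fixed points are indexed by two $N$-tuples of partitions $Y^1,Y^2$ and a vector $k\in\Z^N$, with
\[
\sum_i k_i=c,\qquad d=|Y^1|+|Y^2|+\tfrac12(|k|^2-c),
\]
and their tangent weights give
\begin{equation}\label{loc}
\sum_dq^dI(\widehat M_c(d))=\sum_{\sum k_i=c}q^{\frac{|k|^2-c}{2}}\;l_k(a)\,Z^{\inst\,(1)}(a+\ep_1k)\,Z^{\inst\,(2)}(a+\ep_2k).
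\end{equation}
Here
\[
l_k(a)=\prod_{i\ne j}\ \prod_{v\in L_{k_i-k_j}}\Big(1+\frac m{a_{ij}+v}\Big),
\]
and the finite sets $L_\kappa$ are
\[
L_\kappa=\begin{cases}\{r\ep_1+s\ep_2:\ r,s\ge1,\ r+s\le\kappa\},&\kappa\ge0,\\ \{-r\ep_1-s\ep_2:\ r,s\ge0,\ r+s<-\kappa\},&\kappa\le0.\end{cases}
\]

The next theorem is the cohomological limit of the blowup formula for $\chi_y$-genera of framed moduli spaces \cite{KLT}. A direct proof is given in Appendix \ref{app}.

\begin{thm}[Kuhn--Leigh--Tanaka]\label{KLT}
For $0\le c<N$,
\[
\sum_dq^dI(\widehat M_c(d))=\frac{\sum_{\sum k_i=c}q^{(|k|^2-c)/2}}{\prod_{n\ge1}(1-q^n)^N}\;Z^{\inst}.
\]
\end{thm}

\begin{cor}\label{corB}
For every $c\in\Z$,
\begin{equation}\label{Bc}
\sum_{\sum k_i=c}q^{|k|^2/2}\Big(Z^{(1)}(a+\ep_1k)\,Z^{(2)}(a+\ep_2k)-Z(a)\Big)=0 .
\end{equation}
\end{cor}
\begin{proof}
Put $h(z)=(e^{mz}-1)/\big((1-e^{-\ep_1z})(1-e^{-\ep_2z})\big)$, so that $h(z)+h(-z)=S(z)$. Summing geometric series gives
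\[
(e^{mz}-1)\sum_{v\in L_\kappa}e^{vz}=h(z)-e^{\kappa\ep_1z}h^{(1)}(z)-e^{\kappa\ep_2z}h^{(2)}(z).
\]
At large $x$ we have $\log\big(1+\frac{m}{\pm x+v}\big)=(e^{\pm m\p_x}-1)e^{\pm v\p_x}\log x$. Take $x=a_{ij}$ and $\kappa=k_i-k_j$. The pairs $(i,j)$ and $(j,i)$ together contribute
\[
\Big(S(\p_x)-e^{\kappa\ep_1\p_x}S^{(1)}(\p_x)-e^{\kappa\ep_2\p_x}S^{(2)}(\p_x)\Big)\log x
\]
to $\log l_k$. Hence
\[
\log l_k(a)=F^{\pert\,(1)}(a+\ep_1k)+F^{\pert\,(2)}(a+\ep_2k)-F^{\pert}(a).
\]
Also $Z_1^{(1)}Z_1^{(2)}=Z_1/\prod_n(1-q^n)$, because $D_0\nu=0$. Together with \eqref{loc} and Theorem \ref{KLT}, these two identities give \eqref{Bc} for $0\le c<N$.

Adding $(1,\dots,1)$ to $k$ leaves the bracket in \eqref{Bc} unchanged, and multiplies $q^{|k|^2/2}$ by a factor depending only on $c$. This gives the other values of $c$.
\end{proof}

\section{Genus one correlators and the master equation}\label{sec3}

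\subsection{The two types of correlators}
Let $G_j=-\frac{B_j}{2j}+\sum_{n\ge1}\sigma_{j-1}(n)q^n$ for even $j\geq2$, so that $E_2=-24G_2$. Let $\QM=\Q[G_2,G_4,G_6]$ be the polynomial ring of quasi-modular forms, graded by weight. Put
\[
\vartheta(w)=\sum_{r\in\Z+\frac12}(-1)^{r-\frac12}q^{r^2/2}e^{rw},\qquad \wp(w)=\frac1{w^2}+\sum_{j\ge4\text{ even}}\frac{2G_j\,w^{j-2}}{(j-2)!}.
\]
We use the classical identities
\[
P:=-(\log\vartheta)''=\wp+2G_2,\qquad \wp'^2=4\wp^3-20G_4\wp-\tfrac73G_6 .
\]
The ring $\mathcal J=\QM[\wp,\wp']$ is graded, with $\wp$ and $\wp'$ of weights $2$ and $3$. It is a free $\QM$-module on the monomials $\wp^j$ and $\wp^j\wp'$, $j\ge0$. These monomials have distinct pole orders at $w=0$, so they stay linearly independent over any $\Q[[q]]$-algebra of coefficients.

\begin{defn}
For a polynomial $f(k_1,\dots,k_N)$, the \emph{$A$-cycle correlator} is
\[
\langle f\rangle_A=\vartheta(w)^{-N}\sum_{k\in(\Z+\frac12)^N}f(k)\prod_{i=1}^N(-1)^{k_i-\frac12}q^{k_i^2/2}e^{k_iw}.
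\]
For a formal variable $t$ and $\Delta_k=\sum_i\p^2/\p k_i^2$, we put
\[
\langle f\rangle_t=\big\langle e^{t\Delta_k/2}f\big\rangle_A .
\]
\end{defn}

The name refers to the currents $J_1,\dots,J_N$ of $N$ free fermions on the elliptic curve $E_\tau=\C/(\Z+\Z\tau)$. Their genus one correlation functions are the sums over partial matchings $\Gamma$ of $\{1,\dots,n\}$
\[
\big\langle J_{i_1}(z_1)\cdots J_{i_n}(z_n)\big\rangle=\sum_\Gamma\ \prod_{\{r,s\}\in\Gamma}\delta_{i_ri_s}P\big(2\pi i(z_r-z_s)\big)\ \Big\langle\prod_{r\text{ unmatched}}k_{i_r}\Big\rangle_A .
\]
The next statement is the analogue for currents of the contact equation in \cite{GLT}. Fields of weight one are excluded there, so we check it directly.

\begin{prop}[Contact equation]\label{contact}
Integrating this function over disjoint $A$-cycles gives $\langle k_{i_1}\cdots k_{i_n}\rangle_A$. Its regularized integral over $E_\tau^n$, with respect to the measure of volume one, is $\langle k_{i_1}\cdots k_{i_n}\rangle_t$ at
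\[
t=-\frac1{4\pi\im\tau}.
\]
\end{prop}
\begin{proof}
Each $z_r$ occurs in at most one propagator $P$. The $A$-cycle integral of a propagator vanishes, since $(\log\vartheta)'$ is $2\pi i$-periodic. By \cite{LZ} (see also \cite[\S3.2]{GLT}), the regularized integral of an elliptic function $\Psi$ is
\[
\oint_A\Psi\,dz+2\pi i\sum\Res\Big(\frac{\im z}{\im\tau}\Ps i\Big),
\]
where $\Res$ is the limit of integrals over small circles, divided by $2\pi i$. For $\Psi=P(2\pi iz)$ only the contact term at $z=0$ survives. It equals $2\pi i\,(2i\im\tau)^{-1}(2\pi i)^{-2}=t$. Summing over matchings with weight $t$ for each pair is the action of $e^{t\Delta_k/2}$.
\end{proof}

Call $f$ \emph{balanced} if $\sum_i\p f/\p k_i=0$.

\begin{lem}\label{cum}
For balanced $f$,
\[
\langle f\rangle_t=\exp\Big(-\frac{\wp+2G_2-t}{2}\,\Delta_k-\sum_{j\ge3}\frac{\wp^{(j-2)}}{j!}\sum_i\frac{\p^j}{\p k_i^j}\Big)f\,\Big|_{k=0},
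\]
where $\wp^{(j-2)}$ is a derivative in $w$. In particular:
\begin{enumerate}
\item if $f$ is homogeneous of degree $j$, then $\langle f\rangle_A\in\mathcal J$ has weight $j$;
\item $\langle f\rangle_t$ is obtained from $\langle f\rangle_A$ by the substitution $G_2\mapsto G_2-t/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\langle e^{s\cdot k}\rangle_A=\prod_i\vartheta(w+s_i)/\vartheta(w)$. Expand its logarithm in $s$. The linear term is a multiple of $\sum_is_i$, and the corresponding operator kills balanced polynomials. The term of degree $j\ge2$ is $-P^{(j-2)}(w)\sum_is_i^j/j!$.
\end{proof}

\subsection{The blowup equation and its contact terms}
Call $H=F_0+\sum_{n\ge1}H_n$ \emph{admissible} if $H_n\in R_n[[q]][t]$. For $W=e^H$, set
\[
(W*W)(a,k)=W^{(1)}(a+\ep_1k)\,W^{(2)}(a+\ep_2k).
\]
This is $\prod_{i<j}a_{ij}^{-\nu}$ times a series whose term of each degree in $a$ is a balanced polynomial in $k$. We consider the equations
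\[
(B_A)\quad\langle W*W\rangle_A=W,\qquad\qquad (B_t)\quad\langle W*W\rangle_t=W .
\]
By Proposition \ref{contact}, $(B_t)$ is $(B_A)$ with regularized integrals in place of $A$-cycle integrals.

\begin{prop}\label{propB}
The partition function $Z$ satisfies $(B_A)$.
\end{prop}
\begin{proof}
Multiply \eqref{Bc} by $(-1)^cq^{c/2+N/8}e^{(c+N/2)w}$ and sum over $c\in\Z$. Then replace each $k_i$ by $k_i-\frac12$, which does not change a balanced polynomial, and divide by $\vartheta(w)^N$.
\end{proof}

\begin{prop}[Absorption of contact terms]\label{absorb}
The series $Z_t=e^{t\ep_1\ep_2\Delta/2}Z$ has admissible logarithm and satisfies $(B_t)$.
\end{prop}
\begin{proof}
The operator $e^{-F_0}\circ\ep_1\ep_2\Delta\circ e^{F_0}$ maps $R_n$ to $R_{n+2}$, so $\log Z_t$ is admissible. Let $\nabla_1,\nabla_2$ be the gradients acting on the two factors of $Z*Z$. On this product,
\[
\Delta=|\nabla_1+\nabla_2|^2,\qquad \Delta_k=|\ep_1\nabla_1+\ep_2\nabla_2|^2 .
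\]
The mixed terms cancel in the combination
\[
\ep_1\ep_2\Delta-\Delta_k=\ep_1(\ep_2-\ep_1)|\nabla_1|^2+(\ep_1-\ep_2)\ep_2|\nabla_2|^2 .
\]
The two coefficients on the right are $(\ep_1\ep_2)^{(1)}$ and $(\ep_1\ep_2)^{(2)}$. Hence
\[
Z_t*Z_t=e^{t(\ep_1\ep_2\Delta-\Delta_k)/2}(Z*Z),
\]
and Proposition \ref{propB} gives
\[
\langle Z_t*Z_t\rangle_t=e^{t\ep_1\ep_2\Delta/2}\langle Z*Z\rangle_A=Z_t .\qedhere
\]
\end{proof}

\subsection{The master equation}

\begin{thm}\label{quasi}
\begin{enumerate}
\item Equation $(B_t)$ has at most one solution with admissible logarithm.
\item For every $n\ge1$, we have $F_n\in\QM_n\otimes R_n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{poly}
For every $n\geq0$, $\ep_1\ep_2F_n$ is polynomial in $\ep_1,\ep_2,m$.
\end{thm}

Both theorems are proved in Subsection \ref{secproof}. By Theorem \ref{quasi}(2), we may regard $Z$ as a function of $G_2,G_4,G_6$.

\begin{thm}[Master equation]\label{master}
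We have
\begin{equation}\label{flow}
Z\big|_{G_2\mapsto G_2-t/2}=e^{t\ep_1\ep_2\Delta/2}Z .
\end{equation}
Equivalently, $Z$ satisfies the modular anomaly equation \eqref{MAE}.
\end{thm}
\begin{proof}
By Theorem \ref{quasi}(2) and Lemma \ref{cum}, Equation $(B_A)$ for $Z$ is in each degree an identity in $\mathcal J$, with coefficients rational in $a,\ep_1,\ep_2,m$. The relation between $\wp$ and $\wp'$ does not involve $G_2$, so we may substitute $G_2\mapsto G_2-t/2$ in this identity. By Lemma \ref{cum}(2), the left side of \eqref{flow} then solves $(B_t)$. The right side solves $(B_t)$ by Proposition \ref{absorb}. Both have admissible logarithms, so they agree by Theorem \ref{quasi}(1).

The term linear in $t$ is $\p Z/\p G_2=-\ep_1\ep_2\Delta Z$, which is \eqref{MAE}.
\end{proof}

\begin{cor}[S-duality]\label{Sdual}
For $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL_2(\Z)$ and $\lambda=\gamma\tau+\delta$,
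\[
Z\Big(\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\,\lambda a\Big)=\lambda^{-\nu N(N-1)/2}\exp\Big(\frac{\gamma\,\ep_1\ep_2}{4\pi i\lambda}\,\Delta\Big)Z(\tau,a),
\]
where the power of $\lambda$ stands for the rescaling of $e^{F_0}$. For $n\geq 1$, the term of degree $-n$ of $\log\widehat Z$ is an almost holomorphic modular form of weight $n$.
\end{cor}
\begin{proof}
The transformation sends $G_4,G_6$ to $\lambda^4G_4,\lambda^6G_6$, and $G_2$ to $\lambda^2\big(G_2-\frac{\gamma}{4\pi i\lambda}\big)$. Apply Theorem \ref{quasi}(2) and \eqref{flow} with $t=\gamma/(2\pi i\lambda)$.

For $t=-1/(4\pi\im\tau)$, Equation \eqref{flow} says that $\widehat Z$ arises from $Z$ by replacing $G_2$ with its modular completion $G_2+1/(8\pi\im\tau)$.
\end{proof}

For $\tau\mapsto-1/\tau$ the heat operator is a formal Gaussian integral. The corollary then says that $q^{-|a|^2/(2\ep_1\ep_2)}Z$ is transformed by the Fourier kernel $e^{2\pi i\,a\cdot a'/(\ep_1\ep_2)}$, up to a factor independent of $a$.

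In terms of the prepotential $\mathcal F=-\ep_1\ep_2F$, Equation \eqref{MAE} reads
\[
\frac{\p\mathcal F}{\p E_2}+\frac1{24}|\nabla\mathcal F|^2-\frac{\ep_1\ep_2}{24}\Delta\mathcal F=0 .
\]
By Theorem \ref{poly} we may set $\ep_2=0$ or $\ep_1=\ep_2=0$. The latter gives the equation of \cite{MNW}.

\begin{eg}
Put $f=\nu(\mu+\ep_1\ep_2)$. Since $\QM_2=\Q G_2$, the master equation gives
\[
F_2=-2f\,G_2\sum_{i<j}a_{ij}^{-2}.
\]
Let $N=2$ and $x=a_{12}$. The master equation and the constant term $F^{\pert}$ determine
\[
F_4=\frac f{x^4}\Big(4(2\mu+3\ep_1\ep_2)\,G_2^2+\big(\tfrac23\mu+\ep_1\ep_2-2\ep^2\big)\,G_4\Big).
\]
As a check, the coefficient of $q$ in $F_2+F_4$ is $-2f(x^{-2}+\ep^2x^{-4})$. This agrees with the one-instanton term $2f/(\ep^2-x^2)$ of $\log(Z^{\inst}/Z_1^2)$ computed from \eqref{Zinst}.
\end{eg}

\subsection{Proof of Theorem \ref{quasi} and Theorem \ref{poly}}\label{secproof}
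The plan is to show that the blowup equation prescribes $D_0F_n$ and $\LL F_n$ in terms of $F_0,\dots,F_{n-1}$, and then to apply rigidity.

Let $H$ be admissible, with $H_0=F_0$, and let $W=e^H$. By Taylor's formula,
\[
\log\frac{W*W}{W}=D_0H+K,\qquad K=\sum_{j\ge1}\frac{(k\cdot\nabla)^j}{j!}D_jH .
\]
The first summand is independent of $k$. Put $\Phi=\log\langle e^K\rangle_t$, and let $K_n,\Phi_n$ be the parts of degree $-n$ in $a$. Then $(B_t)$ is equivalent to
\begin{equation}\label{En}
D_0H_n+\Phi_n=0\qquad(n\ge1).
\end{equation}
Equation $(B_A)$ is the case $t=0$.

\begin{lem}\label{triang}
\begin{enumerate}
\item $\Phi_n$ is a polynomial over $\mathcal J[t]$ in the $a$-derivatives of the $D_jH_l$ with $j\ge1$ and $l\le n-2$.
\item For $n\ge1$,
\[
\Phi_{n+2}=-(\wp+2G_2-t)\,\LL H_n+\Psi_{n+2},
\]
where $\Psi_{n+2}$ is such a polynomial involving only $l\le n-1$.
\item Let $t=0$. If every $H_l$ occurring in $\Phi_n$ is quasi-modular of weight $l$, then $\Phi_n$ has weight $n$ in $\mathcal J$. The same holds for $\Psi_n$.
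\end{enumerate}
\end{lem}
\begin{proof}
We have
\[
K_n=\sum_{j=1}^n\frac{(k\cdot\nabla)^j}{j!}D_jH_{n-j},\qquad K_1=k\cdot\nabla D_1F_0 .
\]
By Lemma \ref{cum}, a balanced linear form has correlator zero, and for balanced linear forms
\[
\langle(k\cdot u)(k\cdot u')\rangle_t=-(\wp+2G_2-t)\,u\cdot u'.
\]
In degree $-n$, the term $H_{n-1}$ can enter only through $\langle k\cdot\nabla D_1H_{n-1}\rangle_t=0$. This proves (1).

In degree $-n-2$, the term $H_n$ enters only through
\[
\Big\langle\tfrac12(k\cdot\nabla)^2D_2H_n+K_1\,(k\cdot\nabla D_1H_n)\Big\rangle_t .
\]
By \eqref{F0} this equals $-(\wp+2G_2-t)\LL H_n$, which proves (2).

Finally, the summand of $K_n$ with index $j$ has degree $j$ in $k$ and weight $n-j$. So (3) follows from Lemma \ref{cum}(1).
\end{proof}

Write $[1]$ and $[\wp]$ for the coefficients of $1$ and $\wp$ in the basis $\wp^j,\wp^j\wp'$. The $H_n$ do not depend on $w$. Apply $[1]$ to \eqref{En} for $n$, and $[\wp]$ to \eqref{En} for $n+2$. Every solution therefore satisfies
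\begin{equation}\label{rec}
D_0H_n=-[1]\Phi_n,\qquad \LL H_n=[\wp]\Psi_{n+2}\qquad(n\ge1).
\end{equation}
The right sides involve only $H_0,\dots,H_{n-1}$.

\begin{proof}[Proof of Theorem \ref{quasi}]
(1) Suppose that two solutions agree below degree $n$. By \eqref{rec}, the difference of their $n$-th terms is killed by $D_0$ and $\LL$. Theorem \ref{rigid}, applied to each coefficient of $q$ and $t$, shows that it vanishes.

(2) By Proposition \ref{propB}, $F$ satisfies \eqref{rec} with $t=0$. Assume the claim for $F_1,\dots,F_{n-1}$. By Lemma \ref{triang}(3), both $D_0F_n$ and $\LL F_n$ are finite combinations of elements of $\QM_n$ with coefficients independent of $q$.

Choose exponents $d_1,\dots,d_r$ such that taking the coefficients of $q^{d_1},\dots,q^{d_r}$ is an isomorphism $\QM_n\to\Q^r$. Let $F_n'\in\QM_n\otimes R_n$ have the same coefficients as $F_n$ at these exponents. Then $D_0(F_n-F_n')$ and $\LL(F_n-F_n')$ are quasi-modular of weight $n$ and have vanishing coefficients at $d_1,\dots,d_r$. Hence both are zero, and Theorem \ref{rigid} gives $F_n=F_n'$.
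\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The claim is clear for $F_0$. Let $n\geq 1$, and assume it for all $l<n$. Put $\eta=\ep_2-\ep_1$.

For $l<n$, the functions $F_l^{(1)}$ and $F_l^{(2)}$ have at most simple poles along $\eta=0$. Their residues are opposite, by the symmetry in Lemma \ref{basic}. So every $D_jF_l$ with $j\geq1$ is regular along $\eta=0$. By \eqref{rec}, so are $D_0F_n$ and $\LL F_n$. Since $F_n$ is a Laurent polynomial in $\ep_1,\ep_2$, the sum $F_n^{(1)}+F_n^{(2)}$ is regular there too.

Suppose that a $q$-coefficient $\varphi$ of $F_n$ has a pole of order $r\ge2$ along $\ep_2=0$, with leading coefficient $\chi(\ep_1,m,a)$. Then for $j\ge1$,
\[
D_j\varphi=\ep_2^j\big(\varphi^{(1)}+\varphi^{(2)}\big)-(\ep_2^j-\ep_1^j)\varphi^{(1)}=-j\ep_1^{j-1}\chi\,\eta^{1-r}+O(\eta^{2-r}).
\]
The coefficient of $\eta^{1-r}$ in $\LL\varphi$ must vanish, so
\[
\ep_1\Delta\chi-m\sum_{i<j}\frac1{a_{ij}}\Big(\frac{\p}{\p a_i}-\frac{\p}{\p a_j}\Big)\chi=0 .
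\]
Now $\chi$ has negative degree in $a$, hence a pole of some order $p\ge1$ along a hyperplane $a_{ij}=0$. The operator on the left multiplies the leading coefficient of this pole by $2p\big((p+1)\ep_1+m\big)\neq0$. This is a contradiction. So the pole along $\ep_2=0$ is at most simple, and by symmetry so is the pole along $\ep_1=0$.
\end{proof}

\appendix
\section{The blowup formula via constructible functions}\label{app}

We prove Theorem \ref{KLT} by comparing fibres over the Uhlenbeck space. This follows the approach of Li--Qin \cite{LQ} to Euler characteristics, with Chern--Schwartz--MacPherson classes carrying the equivariant information.

\subsection{Two known results}
The points of the Uhlenbeck space $M_0(d)$ are pairs $(E_0,\sum_xd_x\,x)$, consisting of a framed vector bundle and an effective $0$-cycle on $\C^2$ with $c_2(E_0)+\sum d_x=d$. Its only $T$-fixed point is $(\mathcal O^N,d\cdot0)$. Adding $j\cdot0$ to the cycle defines a closed embedding $\iota_j:M_0(d-j)\to M_0(d)$.

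By \cite{NY1} and \cite[\S3]{NY2}, there are equivariant projective morphisms
\[
\pi_d:M(d)\to M_0(d),\qquad\widehat\pi_d:\widehat M_c(d)\to M_0(d).
\]
They send a sheaf $E$ to $E_0=E^{\vee\vee}$ and to $E_0=(\sigma_*E)^{\vee\vee}$ respectively. In both cases, $d_x$ for $x\ne0$ is the length of $E^{\vee\vee}/E$ at $x$, and $d_0$ is fixed by the total degree.

Ohmoto \cite{Oh} constructs an additive map $c^T$ from $T$-invariant constructible functions to equivariant Borel--Moore homology. It commutes with proper push-forward, where functions are pushed forward by Euler characteristics of fibres. For smooth $X$ it sends $1_X$ to $c^T(TX)\cap[X]$.

Let $g:X\to M_0(d)$ be proper and equivariant, with $X$ smooth and $X^T$ finite. Then $I(X)$ is obtained from $c^T(g_*1_X)$ by multiplying the component of dimension $j$ by $m^j$ and integrating by localization. Consequently, a linear relation among functions $g_*1_X$ implies the same relation among the quantities $I(X)$.

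\subsection{Proof of Theorem \ref{KLT}}
Define integers $b_j$ and $y_j$ by
\[
\sum_j b_jq^j=\prod_{n\ge1}(1-q^n)^{-N},\qquad \sum_jy_jq^j=\Big(\sum_j b_jq^j\Big)\sum_{\sum k_i=c}q^{(|k|^2-c)/2}.
\]
By the preceding subsection it suffices to show that
\begin{equation}\label{constr}
(\widehat\pi_d)_*1=\sum_jy_j\,(\iota_j\pi_{d-j})_*1\qquad\text{on }M_0(d).
\end{equation}

Fix a point $(E_0,\sum d_x\,x)$. The fibre of $\pi_d$ is the product over $x$ of the punctual Quot schemes of length $d_x$ quotients of $E_0$. Counting torus fixed points, its Euler characteristic is $\prod_xb_{d_x}$.

The fibre of $\widehat\pi_d$ is the product of the same Quot schemes for $x\ne0$ with a variety $Q(d_0)$. Here $Q(j)$ is the fibre over $(E_0,j\cdot0)$. It parametrizes the torsion free sheaves with the prescribed Chern classes that coincide with $\sigma^*E_0$ away from $C$.

Each such sheaf lies between $\sigma^*E_0(-lC)$ and $\sigma^*E_0(lC)$ for some $l$. A bound on $l$ defines a closed subset of $Q(j)$, and a complex variety is not a strictly increasing countable union of closed subsets. So one value of $l$ works for all of $Q(j)$. Thus $Q(j)$ is the bijective image of the locus, in the Quot scheme of $\sigma^*E_0(lC)/\sigma^*E_0(-lC)$, where the quotient has the prescribed Chern character. Since $E_0$ is trivial near $0$, this locus does not depend on $E_0$.

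We may therefore compute the Euler characteristic of $Q(j)$ with $E_0=\mathcal O^N$. In that case $Q(j)$ is $T$-invariant and contains all fixed points of $\widehat M_c(j)$. Counting them gives
\[
\sum_j\chi(Q(j))\,q^j=\prod_{n\geq1}(1-q^n)^{-2N}\sum_{\sum k_i=c}q^{(|k|^2-c)/2}=\Big(\sum_jy_jq^j\Big)\Big(\sum_jb_jq^j\Big).
\]
Hence both sides of \eqref{constr} take the value $\big(\sum_jy_jb_{d_0-j}\big)\prod_{x\ne0}b_{d_x}$ at the chosen point. \qed

\end{document}
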